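\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Auteq}{Auteq}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
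\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}

\begin{document}
\title[Faithful Actions from Non-Contractible Configurations]{Faithful Actions from Non-Contractible Configurations of Flopping Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite configuration of $K$-trivial rational curves on a Gorenstein terminal $3$-fold, lying on a Du Val surface that is numerically trivial along $\Gamma$. We determine the relations between the flop functors and line bundle twists that arise by repeatedly flopping curves of $\Gamma$. A composition is a line bundle twist precisely when an associated path, in the complement of a hyperplane arrangement, is homotopically trivial. The configuration need not be contractible, so the result applies to elliptic and K3 fibrations. In particular Deligne groupoids of infinite arrangements act faithfully, which extends a theorem of Hirano and Wemyss. We also show that the Deligne groupoid of the movable cone of a smooth $3$-fold need not act faithfully.
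\end{abstract}
\maketitle

\section{Introduction}

Rational curves of canonical degree zero are a basic source of derived symmetries. On the minimal resolution of a Kleinian singularity they give spherical twists, and so a braid group action. This is faithful by Seidel--Thomas \cite{ST} in type $A$, and by Brav--Thomas \cite{BT} in all types.

On a $3$-fold such curves give flop functors \cite{B1,C}. When the curves are exceptional for a flopping contraction and can be flopped one at a time, the functors represent the Deligne groupoid of a finite simplicial arrangement \cite{DW}. Hirano and Wemyss \cite{HW1} proved that this representation is faithful for smooth $3$-folds; see \cite{HW2,AW} for later treatments, which allow singularities. Adding line bundles leads to an infinite affine arrangement \cite{T1,IW,HW2}. For faithfulness in that setting, see \cite{IUU,T2,F} in type $A$ and \cite{S} for a single curve.

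In all of these faithfulness results the curves can be contracted simultaneously by a birational morphism. This is usually impossible for the curves in a fibre of an elliptic or K3 fibration, where there may be infinitely many flops, and where Toda \cite{T2} has described spaces of stability conditions as covering spaces. The purpose of this paper is to remove the contraction. We retain only the surface supplied by its general hyperplane section.

\begin{setup}\label{setup}
Let $X$ be a quasi-projective $3$-fold with Gorenstein terminal singularities, and let $\Gamma\subset X$ be a finite union of complete curves. Suppose that some open neighbourhood of $\Gamma$ contains an effective Cartier divisor $S\supset\Gamma$ with at worst Du Val singularities. Suppose that each component $C$ of $\Gamma$ satisfies $K_X\cdot C=S\cdot C=0$, and has smooth rational strict transform on the minimal resolution $\widetilde S$.
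\end{setup}

By Reid's general elephant theorem \cite{R}, this holds for the exceptional locus of every flopping contraction of $X$. In general the preimage of $\Gamma$ in $\widetilde S$ is a configuration of $(-2)$-curves, whose root system may be of finite, affine or indefinite type. Three difficulties appear.
\begin{enumerate}
\item Chambers no longer have opposites. Thus there is no reduction to positive paths, which is the first step in \cite{BT,HW1}.
\item There is no single noncommutative resolution whose tilting modules control all the models.
\item Line bundles contribute a second infinite family of hyperplanes.
\end{enumerate}

In \S\ref{prelim} we use the root system to define two arrangement complements $\cM\subset\cM^0$, inside the tube over a section of the Tits cone. Each composition of flop functors and line bundle twists traces a path in $\cM$. Call the composition \emph{standard} if it is an isomorphism of varieties followed by a line bundle twist. Our main result says that the path detects every relation.

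\begin{thm}[\ref{main}]\label{main intro}
Under \ref{setup}, let $\Phi\colon\Db(\coh X)\to\Db(\coh X')$ be any composition of flop functors along $\Gamma$, their inverses, and line bundle twists. Then $\Phi$ is standard if and only if its path in $\cM$ is trivial.
\end{thm}

The theorem does not assume that the curves can be flopped individually. When they can, it gives a faithful action.

\begin{cor}[\ref{deligne cor}]\label{cor intro}
Under \ref{setup}, suppose that on every iterated flop of $X$ along $\Gamma$, each curve of the configuration that has negative self-intersection on the surface can be flopped individually. Then the Deligne groupoid of the possibly infinite arrangement acts faithfully. In particular there is an injective homomorphism
\[
\pi_1(\cM^0)\to\Auteq\Db(\coh X).
\]
\end{cor}

For contractible $\Gamma$ and smooth $X$ this is the global theorem \cite[1.2]{HW1}. Applications to elliptic and K3 fibrations are in \ref{elliptic} and \ref{K3}. One might hope for a statement with no hypothesis at all, namely that the Deligne groupoid of the movable cone of any $3$-fold acts faithfully. This is false, and \ref{main intro} accounts for the failure.

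\begin{prop}[\ref{counter}]
There is a smooth toric Calabi--Yau $3$-fold on which two compositions of single-curve flop functors commute, although they do not commute in the Deligne groupoid of the movable cone.
\end{prop}

The proof of \ref{main intro} takes place on a smooth surface. We build a covering of $\cM$ whose points are hearts of t-structures, and prove in \ref{surface main} that it is the universal covering. To do this we fix an object and measure its top cohomology with respect to each heart. This gives piecewise linear functions which are locally convex in a weak sense, and a Morse argument then replaces the normal form.

Several ideas are borrowed. Reading off the top degree, and following it with torsion pairs, comes from \cite{BT,HW1}. Ishii--Uehara \cite{IU} used multiplicities along $(-2)$-curves to measure complexity. The closest precedent for our method is the proof of the $K(\pi,1)$ conjecture in \cite{O}. It builds heights from the layers of a framing object, and controls links using convex hulls of subobjects (compare also \cite{BKT}). That argument has finite Coxeter groups as local groups, whereas ours are affine and the arrangements are not Coxeter. The main new step is \ref{infinity}, which controls the links at infinity. The covering itself is a version of those in \cite{B2,T1,T2,HW2}.

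Two limitations should be stated. We do not know whether \ref{cor intro} has an analogue when all iterated flops exist but no surface $S$ does. Also, although \ref{surface main} treats every loop in $\cM$, on $X$ we consider only flop functors and line bundles, and for curves of length at least three these need not realise every loop.

\subsection{Outline of Paper}
In \S\ref{prelim} we define the arrangements and the paths. The covering by hearts is constructed in \S\ref{hearts}, and compared with flop functors in \S\ref{compositions}. The local convexity results are in \S\ref{tracking}. We prove faithfulness in \S\ref{faithful}, and then give the geometric consequences. Appendix~\ref{appendix} contains the Morse lemma.

\subsection{Conventions}
We work over $\CC$, and write $\hom$ and $\ext$ for dimensions. All t-structures are bounded. If $(\cT,\cF)$ is a torsion pair in a heart $\cA$, the \emph{tilt} of $\cA$ at $\cT$ is the heart generated by $\cF$ and $\cT[-1]$. Its aisle $\cD^{\le0}$ is generated under extensions by the aisle of $\cA$ and by $\cT[-1]$. We write $tM$ for the torsion subobject of $M\in\cA$.

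\section{Preliminaries}\label{prelim}

\subsection{Hyperplane Arrangements}
Let $C_a$, for $a\in\Delta$, be the components of the preimage of $\Gamma$ in $\widetilde S$. By adjunction they are $(-2)$-curves. Let $J\subset\Delta$ index those contracted in $S$, and for $K\subset\Delta$ put $C_K=\bigcup_{a\in K}C_a$.

Let $N=\bigoplus\ZZ\alpha_a$ be the group of divisors supported on $C_\Delta$, with the form $(\beta,\beta')=-\beta\cdot\beta'$. This is the root lattice of a symmetric generalised Cartan matrix. Write $W$ for the Weyl group, $\sR$ for the set of real roots, and $\Theta=\Hom(N,\RR)$. Let $\rho\in\Theta$ take the value $1$ on each basis element.

A subset $K$ is \emph{spherical} if the form is positive definite on its span. It then has a finite root system $\sR_K$, with longest element $w_K$, and $w_K\alpha_a=-\alpha_{\iota_K(a)}$ defines an involution $\iota_K$ of $K$. Put
\[
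F_K=\{\omega\in\Theta\mid \omega(\alpha_a)=0\text{ for }a\in K,\ \ \omega(\alpha_a)>0\text{ for }a\in\Delta\setminus K\}.
\]
A \emph{face} is a set $wF_K$ with $w\in W$ and $K$ spherical. The faces partition an open convex cone $\cC$, the interior of the Tits cone, in which the root hyperplanes are locally finite \cite[\S3.12]{K}. We write $F\le F'$ if $F\subset\overline{F'}$, and $\sR_F$ for the finite set of roots vanishing on $F$. The union of the faces $F'\ge F$ is open and convex.

Let $\Theta_J\subset\Theta$ be the annihilator of $\{\alpha_j\mid j\in J\}$. Then $\cC_J=\cC\cap\Theta_J$ is the open part of a Tits cone intersection \cite{IW}. Define
\begin{align*}
\cM^0_J&=\{z\in\Theta_J+i\,\cC_J\mid z(\beta)\ne0\text{ for all }\beta\in\sR\setminus\sR_J\},\\
\cM_J&=\{z\in\Theta_J+i\,\cC_J\mid z(\beta)\notin\ZZ\text{ for all }\beta\in\sR\setminus\sR_J\}.
\end{align*}
These are the spaces $\cM^0$ and $\cM$ of the introduction. For $J=\emptyset$ they were studied by van der Lek \cite{L}. Both contain the convex set $\Theta_J+iF_J$, which we call the \emph{ample region}.

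\subsection{Flops and Paths}
A \emph{flop along $\Gamma$} is a diagram $X\xrightarrow{f}Y\xleftarrow{f^+}X^+$ of small projective birational morphisms between normal quasi-projective varieties. We require that the exceptional locus of $f$ lies in $\Gamma$, and that $f$-ample divisors transform to $f^+$-antiample divisors. Several curves may be flopped at once.

We use Van den Bergh's description of the flop functor \cite[\S\S3.2, 3.3, 4.4]{V}. The local projectives of ${}^{-1}\Per(X/Y)$ are the $f$-generated vector bundles $\cE$ with $R^1f_*\cE^\vee=0$, and those of ${}^0\Per(X/Y)$ are their duals. Choose a local projective generator $\cV$ of ${}^0\Per(X/Y)$ with $\cO_X$ as a summand. Its strict transform $\cV^+$ is a local projective generator of ${}^{-1}\Per(X^+/Y)$, and $f_*\sEnd\,\cV=f^+_*\sEnd\,\cV^+$. The \emph{flop functor} is the equivalence $\sF\colon\Db(\coh X)\to\Db(\coh X^+)$ defined by
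\begin{equation}\label{flop def}
\bR f^+_*\sHom(\cV^+,\sF(-))\cong\bR f_*\sHom(\cV,-)
\end{equation}
as complexes of modules over this algebra. It is the Fourier--Mukai functor of \cite{B1,C}; see \cite{BoBo}.

Removing a closed set disjoint from $\Gamma$ is compatible with these constructions. So we may assume that $S$ is closed in $X$ and smooth away from $\Gamma$.

\begin{lemma}\label{flop setup}
For a flop along $\Gamma$, let $K\supset J$ index the curves $C_a$ that map to points of $Y$. Then $K$ is spherical, and the strict transform $S^+$ is obtained from $\widetilde S$ by contracting $C_{J^+}$ for some $J^+\subset K$. Together with the image of $C_\Delta$, the pair $S^+\subset X^+$ satisfies \ref{setup}.
\end{lemma}
\begin{proof}
We have $\bR f_*\cO_X=\cO_Y$, and $S$ is numerically $f$-trivial. Hence $S=f^*S_Y$ for a Cartier divisor $S_Y$, and $f_*\cO_S=\cO_{S_Y}$. Thus $S_Y$ is normal and is obtained by contracting $C_K$, so $K$ is spherical and $S_Y$ is Du Val. By inversion of adjunction $(Y,S_Y)$ is plt near $S_Y$. So is its crepant pullback $(X^+,S^+)$, where $S^+=f^{+*}S_Y$. Therefore $S^+$ is normal, klt and Gorenstein \cite[5.50, 5.51]{KM}. Being crepant over $S_Y$, it is dominated by $\widetilde S$. Finally $X^+$ is Gorenstein terminal, and both $K_{X^+}$ and $S^+$ are pulled back from $Y$.
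\end{proof}

We check in \ref{lift} that $J^+=\iota_K(J)$. Consequently $w_K$ maps $\cM_{J^+}$ onto $\cM_J$.

\begin{defin}\label{path def}
A \emph{word} is a composable sequence of flop functors along $\Gamma$ and its successive transforms, inverses of these, and line bundle twists. Each letter is given a path, together with an identification of the space attached to its target with the space attached to its source.
\begin{enumerate}
\item The twist by $L$ has a constant path in the ample region, and the identification $z\mapsto z+\deg L$.
\item The flop functor has the identification $w_K$ and the path $b+i\omega(t)$. Here $b\in F_J$ is fixed, with $b(\beta)<1$ for all $\beta\in\sR_K$, and $\omega(t)$ runs along two segments from $F_J$ through $F_K$ to $w_KF_{J^+}$.
\item An inverse letter has the inverse identification and the reversed path.
\end{enumerate}
Joining these paths inside the ample regions gives the \emph{path of the word} in $\cM_J$. It is \emph{trivial} if it is homotopic, with endpoints fixed, to a path in $\Theta_J+iF_J$.
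\end{defin}

A word $\Phi$ from $X$ to $X'$ is \emph{standard} if $X\dashrightarrow X'$ is an isomorphism under which $\Phi\cong-\otimes L$ for some line bundle $L$. As $\Phi$ is a Fourier--Mukai equivalence, this holds exactly when $\Phi$ and $\Phi^{-1}$ take skyscraper sheaves to skyscraper sheaves, by the usual argument \cite[\S3.3]{BM}, \cite[\S3]{DW}. In particular, shrinking $X$ as above does not affect whether a word is standard.

\subsection{The Deligne Groupoid}\label{deligne section}
The \emph{Deligne groupoid} of $\cC_J$ is the fundamental groupoid of $\cM^0_J$, with one base point over each chamber of $\cC_J$. It is generated by wall-crossing paths as in \ref{path def}(2), two for each pair of adjacent chambers.

We use Garside theory only for finite simplicial arrangements. There, a positive path is a sequence of wall crossings, and positive paths are identified by exchanging minimal galleries with the same ends. We need the following results of Deligne \cite[\S1]{D}.
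\begin{enumerate}
\item[(D1)] Positive paths satisfy cancellation. Any two with the same source have a common extension, and every morphism of the groupoid has the form $p\circ q^{-1}$ with $p,q$ positive.
\item[(D2)] If a positive path can be written to end with either of two different wall crossings, then it can be written to end with a half-turn around the intersection of the two walls.
\end{enumerate}

\section{Hearts and Alcoves}\label{hearts}

Choose a smooth projective surface $Z$ containing $\widetilde S$ as a dense open set. For spherical $K$, let $q\colon Z\to Z_K$ be the contraction of $C_K$. Let $H\subset Z$ be the preimage of a general hyperplane section of $Z_J$. It is smooth, misses $C_J$, and meets every other $C_a$.

From now on we enlarge $N$ by the components of $H$, keeping all the definitions of \S\ref{prelim}. No inequality is imposed on the new coordinates, so this only multiplies $\cM_J$ by a vector space.

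Let $\cD\subset\Db(\coh Z)$ consist of the complexes supported on $C_\Delta\cup H$. An object has a class $(c_1,\chi)\in N\oplus\ZZ$. For $\omega,b\in\Theta$ put
\[
\omega(M)=\omega(c_1M),\qquad \theta_b(M)=\chi(M)+b(c_1M).
\]
We regard classes as affine functions of $b$. In particular this applies to the \emph{affine roots} $(\beta,n)\in\sR\times\ZZ$.

Let $\sB$ be the group of autoequivalences of $\cD$ that act on classes by $(\beta,n)\mapsto(w\beta,n+d(\beta))$, for some $w\in W$ and $d\in\Hom(N,\ZZ)$. It acts on the functionals $\theta_b$ and $\omega$, and hence on $b+i\omega$.

\subsection{Standard Hearts}
Put ${}^p\cP_K={}^p\Per(Z/Z_K)\cap\cD$ for $p=0,-1$, and $\cP_K={}^0\cP_K$. These hearts are noetherian \cite[\S3.3]{V}. For $M\in{}^p\cP_K$ the coefficients of $c_1M$ outside $K$ are non-negative, and they all vanish exactly when $M$ has finite length.

By the McKay correspondence, the objects of $\cP_K$ supported on a connected component of $C_K$ are the nilpotent modules over an affine preprojective algebra. The resulting simples are spherical, and their classes are the simple affine roots of the Weyl alcove
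\[
\mathfrak a_K=\{b\in\Theta\mid 0<b(\beta)<1\text{ for all positive }\beta\in\sR_K\};
\]
see \cite[\S3.5]{V} and \cite{B2}. The other simples are skyscrapers away from $C_K$.

\begin{defin}
For $g\in\sB$, we call $g\cP_K$ a \emph{standard heart of type} $(gF_K,g\mathfrak a_K)$.
\end{defin}

Let $\cA$ be standard of type $(F,\mathfrak a)$. Its finite length objects form the Serre subcategory $\cA^{\fl}=\{M\mid c_1M\in\ZZ\sR_F\}$. For $b\in\mathfrak a$, the function $\theta_b$ is positive on the nonzero objects of $\cA^{\fl}$. Taking $b$ general on a wall of $\mathfrak a$ shows that any object of $\cA$ whose class is a simple affine root of $\mathfrak a$ is the corresponding simple.

If $\Sigma$ is a spherical simple, and $M$ lies in any heart containing $\Sigma$, then Riemann--Roch and Serre duality give
\begin{equation}\label{euler}
(c_1\Sigma,c_1M)=\hom(\Sigma,M)+\hom(M,\Sigma)-\ext^1(M,\Sigma).
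\end{equation}
The spherical twist $\sT_\Sigma$ belongs to $\sB$, and acts by reflection in the class of $\Sigma$.

For a linear function $\theta$ on classes, let $\cT_\theta\subset\cA^{\fl}$ consist of the objects all of whose nonzero quotients have $\theta<0$. Since $\cA$ is noetherian, this is the torsion class of a torsion pair. Write $\cA^\theta$ for the tilt. The torsion subobject $tM$ minimises $\theta$ among the finite length subobjects of $M$.

We will twice use the following general fact.

\begin{lemma}\label{quotients}
Let $\cA'$ be the tilt of a heart $\cA$ at $(\cT,\cF)$, let $M\in\cA$, and put $M'=M/tM$.
\begin{enumerate}
\item If $R$ is a quotient of $M$ in $\cA$, then $R/tR$ is a quotient of $M'$ in $\cA'$.
\item If $R'$ is a quotient of $M'$ in $\cA'$, then $R'\in\cF$, and the image $R$ of $M\to R'$ in $\cA$ satisfies $R'/R\in\cT$.
\end{enumerate}
\end{lemma}
\begin{proof}
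In (1), the kernel of $M'\to R/tR$ lies in $\cF$. For (2), note that $\cF$ is a torsion class in $\cA'$, and that $R'/R$ is $H^1_\cA$ of the kernel in $\cA'$.
\end{proof}

\begin{lemma}\label{tilts}
Let $\Sigma$ be a spherical simple in a standard heart $\cA$.
\begin{enumerate}
\item $\sT_\Sigma\cA$ is the tilt of $\cA$ at the class of direct sums of copies of $\Sigma$.
\item If $\theta(\Sigma)<0$, then $(\sT_\Sigma\cA)^\theta=\cA^\theta$.
\item If $K'\subset K$ and $\omega\in F_{K'}$, then $({}^p\cP_K)^\omega={}^p\cP_{K'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $M\in\cA$ the map $\Hom(\Sigma,M)\otimes\Sigma\to M$ is injective. So $\sT_\Sigma M$ has cohomology only in degrees $0$ and $1$, and $H^1$ is a sum of copies of $\Sigma$. Also $\Hom(\Sigma,\sT_\Sigma M)=\Hom(\Sigma[1],M)=0$. Thus $\sT_\Sigma\cA$ is contained in the tilt, and nested hearts are equal.

(2) Since $\theta(\Sigma[-1])>0$, an object of $\cT_\theta(\sT_\Sigma\cA)$ has no quotient $\Sigma[-1]$, and so lies in $\Sigma^\perp\subset\cA$. By \ref{quotients} it follows that $\cT_\theta(\sT_\Sigma\cA)=\cT_\theta(\cA)\cap\Sigma^\perp$. Every object of $\cT_\theta(\cA)$ is an extension of such an object by copies of $\Sigma$. Hence the two aisles agree.

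(3) The heart ${}^p\cP_K$ is generated by $\cF_K[1]$ and $\cT_K$, for a torsion pair $(\cT_K,\cF_K)$ on sheaves \cite[\S3.1]{V}. Here $\cF_K$ consists of the sheaves supported on $C_K$ that have no sections and, if $p=0$, receive no nonzero map from any $\cO_{C_a}(-1)$. These sheaves are pure of dimension one, and $\cF_{K'}$ consists of those supported on $C_{K'}$. So ${}^p\cP_{K'}$ is the tilt of ${}^p\cP_K$ at the torsion pair
\[
\big((\cF_K\cap\cT_{K'})[1],\ {}^p\cP_K\cap{}^p\cP_{K'}\big).
\]
Now $\omega<0$ on nonzero objects of the first class, and $\omega\ge0$ on those objects of the second that have finite length in ${}^p\cP_K$. The first class is therefore $\cT_\omega$.
\end{proof}

\begin{prop}\label{bijection}
Let $F\le F'$, let $\mathfrak a$ be a Weyl alcove of $\sR_F$, and let $\mathfrak a'\supset\mathfrak a$ be the Weyl alcove of $\sR_{F'}$ containing it. For $\omega'\in F'$, the map $\cA\mapsto\cA^{\omega'}$ is a bijection from standard hearts of type $(F,\mathfrak a)$ to those of type $(F',\mathfrak a')$. It is independent of $\omega'$, and these bijections are compatible with composition.
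\end{prop}
\begin{proof}
To see that the map is defined and independent of $\omega'$, we may assume that $\cA=\cP_K$. Induct on the number of positive roots in $\sR_K$ that are negative on $F'$. If there are none, apply \ref{tilts}(3). Otherwise $\omega'(\alpha_a)<0$ for some $a\in K$. With $\Sigma=\cO_{C_a}(-1)$ we have
\[
\cP_K^{\omega'}=(\sT_\Sigma\cP_K)^{\omega'}=\sT_\Sigma(\cP_K^{s_a\omega'}).
\]
By induction this is standard. It has the right type because $\alpha_a\notin\sR_{F'}$, so that $s_a\mathfrak a_K\subset\mathfrak a'$.

For $F\le F'\le F''$, the same induction, applied to $F''$, proves that $(\cA^{\omega'})^{\omega''}=\cA^{\omega''}$. Indeed, suppose that $\omega''(\Sigma)<0$, so that $\omega'(\Sigma)\le0$. Replacing $\cA$ by $\sT_\Sigma\cA$ does not change the right side. If $\omega'(\Sigma)<0$ it does not change $\cA^{\omega'}$. If $\omega'(\Sigma)=0$, then $\Sigma$ is simple in $\cA^{\omega'}$ and $(\sT_\Sigma\cA)^{\omega'}=\sT_\Sigma(\cA^{\omega'})$. In both cases the left side is unchanged, by \ref{tilts}(2).

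For injectivity, fix $b\in\mathfrak a$. Then $\cT_{\omega'}[-1]$ consists of those objects of $\cA^{\omega'}$ all of whose nonzero subobjects have $c_1\in\ZZ\sR_F$ and $\theta_b<0$. This recovers $\cA$.

For surjectivity we may assume that the target is $\cP_{K'}$ and that $F=F_K$. The case $\mathfrak a=\mathfrak a_K$ is \ref{tilts}(3). Now move along a gallery inside $\mathfrak a_{K'}$. Each wall crossed is given by a simple $\Sigma$ with $\omega'(\Sigma)\ne0$, so by \ref{tilts}(2) one of $\sT_\Sigma^{\pm1}\cA$ has the same image as $\cA$.
\end{proof}

\subsection{The Covering}
From now on all faces lie in $\cC_J$. An \emph{$F$-region} is a component $D$ of
\[
\{b\in\Theta_J\mid b(\beta)\notin\ZZ\text{ for all }\beta\in\sR_F\setminus\sR_J\}.
\]
Let $\widehat D$ be the Weyl alcove of $\sR_F$ that contains $b+\varepsilon\rho$, for $b\in D$ and small $\varepsilon>0$. Each $\alpha_j$ with $j\in J$ is a simple affine root of $\widehat D$, and $D$ is the face of $\widehat D$ on which exactly these vanish.

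The convex sets $D+iF$ stratify $\cM_J$, and the strata near $D+iF$ are those $D'+iF'$ with $F\le F'$ and $D\subset D'$. By \ref{bijection}, there is a covering space $\cN_J\to\cM_J$ whose fibre over $D+iF$ is the set of standard hearts of type $(F,\widehat D)$. We base it at $\cP_J$, over the ample region.

An \emph{alcove} will mean a lift $A$ of a stratum $D+iF$ to the universal cover of $\cM_J$. We say that $A$ lies over $F$, and write $|A|=D$. Each alcove carries a heart $\cA_A$. The base alcove $A_0$ carries $\cP_J$.

For $F'\ge F$, let $A^{F'}$ be the unique alcove over $F'$ whose closure contains $A$. Its heart is $\cA_A^{\omega'}$. Conversely, $A$ is determined by $A^{F'}$, $F$ and $|A|$. The simple of class $\alpha_j$ survives each such tilt, since $\omega'(\alpha_j)=0$. Hence in every $\cA_A$ it is $\cO_{C_j}(-1)$. We call these objects the \emph{$J$-simples}.

\begin{lemma}\label{apartment}
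Let $A$ lie over $F$, and let $D$ be an $F$-region. Say that an affine root in $\sR_F\times\ZZ$ is \emph{crossed} if it is positive on $|A|$ and negative on $D$.
\begin{enumerate}
\item There is a unique lift $A[D]$ of $D+iF$ such that $A[D]^{F'}=A^{F'}$ whenever $F'\ge F$ is negative on all crossed roots.
\item Its heart is $\cA_A^{\theta_b}$, for any $b\in\widehat D$.
\item If $D_1$ lies on a minimal gallery from $|A|$ to $D$, then $A[D_1][D]=A[D]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $b_0\in|A|$, $b_1\in D$ and $\omega\in F$. The faces $F'$ in (1) fill a convex set $\Omega$, which contains $\omega+\varepsilon(b_1-b_0)$. The convex set $[b_0,b_1]+i\Omega$ lies in $\cM_J$, and lifting it proves (1). The same $F'$ works for both steps in (3), which proves (3).

Apply \ref{tilts} along a minimal gallery from $\widehat{|A|}$ to $\widehat D$. This shows that $\cA_A^{\theta_b}$ is standard of type $(F,\widehat D)$, and is reached by twisting in simples whose classes are crossed. So it has the same tilt as $\cA_A$ at any $\omega'\in\Omega$. Now (2) follows from the injectivity in \ref{bijection}.
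\end{proof}

When $D$ is adjacent to $|A|$ we draw an arrow $A\to A[D]$. Across each of its walls, an alcove has one incoming and one outgoing arrow. A connected component $\bF$ of this graph is a \emph{lifted face} over $F$.

Let $A\to B$ and $F'\ge F$. If $F'$ is negative on the crossed roots then $A^{F'}=B^{F'}$. If it vanishes on them then $A^{F'}\to B^{F'}$, by \ref{apartment}(1), and every arrow over $F'$ arises in this way. Moreover the alcoves over $F$ with a given $A^{F'}$ form a connected graph. Thus each lifted face $\bF'$ over $F'$ determines a lifted face $\bF$ over $F$, and we write $\bF\le\bF'$.

\subsection{The Complex of a Lifted Face}
Put $V_F=\Theta_J\cap\{(\lambda,-)\mid\lambda\in\RR\sR_F\}$, so that $\Theta_J=V_F\oplus\Span F$. For $A$ over $F$, let $\overline A$ be the compact polytope $\overline{|A|}\cap V_F$. Glue these polytopes, for $A\in\bF$, along the common facet of each arrow. This gives a complex $\cX(\bF)$ with a projection to $V_F$. For a subset $U\subset\bF$, let $\cX(U)$ be the union of the $\overline A$ with $A\in U$.

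The \emph{residue} $\cR_x$ of a point $x\in\cX(\bF)$ is the graph formed by the alcoves containing $x$ and the arrows across walls through $x$. These walls form a restriction of a finite Coxeter arrangement, which is simplicial modulo its centre. By \ref{apartment}(3), the relations of \S\ref{deligne section} hold in $\cR_x$.

For $b\in V_F$, let $A[b]$ be the point over $b$ in $\overline{A[D]}$, where $D$ is any region whose closure contains $b$. By \ref{apartment}(3) this does not depend on $D$. If $A\to B$, then $A[b]=B[b]$ on the closed half-space that contains $\overline B$. We call this the \emph{shared} half-space.

\section{Compositions of Flops}\label{compositions}

We now show that flop functors compute the monodromy of $\cN_J$.

Let $K$ be spherical, and let $\cE$ be a local projective of ${}^0\Per(Z/Z_K)$. By \cite{AV}, the sheaf $\cE^+=q^*q_*\cE/\text{torsion}$ is the unique local projective of ${}^{-1}\Per(Z/Z_K)$ that agrees with $\cE$ away from $C_K$. If $\cE$ is a generator, so is $\cE^+$, and both have endomorphism algebra $\sEnd(q_*\cE)$. Choose such an $\cE$ with $\cO_Z$ as a summand. The recipe \eqref{flop def} then gives an autoequivalence $\Psi_K$ of $\Db(\coh Z)$. It takes $\cP_K$ to ${}^{-1}\cP_K$, commutes with $\bR q_*$, and is the identity away from $C_K$.

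\begin{lemma}\label{psi}
For $a\in K$ we have $\Psi_K\cO_{C_a}(-1)\cong\cO_{C_{\iota_K(a)}}(-1)[1]$. Further, $\Psi_K$ lies in $\sB$, and acts on classes by $w_K$.
\end{lemma}
\begin{proof}
Matching simples with their projective covers \cite[\S3.5]{V} gives the formula, with $\iota_K$ replaced by the permutation induced by dualising indecomposable reflexive modules. This permutation is an automorphism of each Dynkin component, and acts by $-1$ on its class group, the weight lattice modulo the root lattice. These properties characterise $\iota_K$. For any $M$, the divisor $c_1(\Psi_KM)-w_Kc_1(M)$ is supported on $C_K$. It is orthogonal to $\sR_K$ since $\Psi_K$ preserves the Euler form, so it is zero. Finally $\Psi_K$ preserves $\chi$, since it commutes with $\bR q_*$.
\end{proof}

Write $j_*\colon\Db(\coh Z)\to\Db(\coh X)$ for restriction to $\widetilde S$ followed by derived pushforward along $j\colon\widetilde S\to X$. We use similar notation for the other models.

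\begin{prop}\label{lift}
In \ref{flop setup} we have $J^+=\iota_K(J)$. For every word $\Phi$ from $X$ to a model $X'$, with corresponding subset $J'$, there is $\widetilde\Phi\in\sB$ such that:
\begin{enumerate}
\item $\Phi j_*\cong j'_*\widetilde\Phi$, and $\widetilde\Phi$ is a line bundle twist away from $C_\Delta$;
\item $\widetilde\Phi^{-1}$ takes $\{\alpha_j\}_{j\in J'}$ to $\{\alpha_j\}_{j\in J}$, and induces the identification $\cM_{J'}\to\cM_J$;
\item the lift to $\cN_J$ of the path of $\Phi$ ends at the heart $\widetilde\Phi^{-1}\cP_{J'}$.
\end{enumerate}
\end{prop}
\begin{proof}
By (2), $\widetilde\Phi^{-1}$ induces an isomorphism of coverings $\cN_{J'}\to\cN_J$. So the three properties pass to composites and inverses, and it is enough to treat single letters. For the twist by $L$, tensor with an extension of $j^*L$ to $Z$.

Consider a flop. The functor $R^1f_*$ is right exact and $S$ has rational singularities. Hence $j^*\cV$ is a local projective for perversity $0$, and likewise $j^{+*}\cV^+$ is one for perversity $-1$. They agree away from $C_K$, so $j^{+*}\cV^+=(j^*\cV)^+$. Choose $\cE$ to have an extension of $j^*\cV$ as a summand. Then over $S_Y$,
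\[
\bR q_*\sHom(j^{+*}\cV^+,\Psi_K(-))\cong\bR q_*\sHom(j^*\cV,-).
\]
This respects the action of $f_*\sEnd\,\cV$, since its two maps to $q_*\sEnd(j^*\cV)$ agree generically. By adjunction and \eqref{flop def}, $\sF j_*\cong j^+_*\Psi_K$. Now $j_*$ kills $\cO_{C_a}(-1)$ exactly when $a\in J$, so \ref{psi} gives $J^+=\iota_K(J)$.

Put $\widetilde\sF=\Psi_{J^+}^{-1}\Psi_K$. Then (1) holds because $j^+_*\Psi_{J^+}\cong j^+_*$, and (2) follows from \ref{psi}. By \ref{tilts}(3) the lifted path passes from $\cP_J$ to $\cP_K$. For $\omega\in F_{J^+}$ it therefore ends at
\[
\cP_K^{w_K\omega}=\Psi_K^{-1}\big(({}^{-1}\cP_K)^\omega\big)=\Psi_K^{-1}({}^{-1}\cP_{J^+})=\widetilde\sF^{-1}\cP_{J^+}.\qedhere
\]
\end{proof}

\section{Tracking the Top Cohomology}\label{tracking}

Fix $E\in\cD$ with $\Hom^*(E,\cO_{C_j}(-1))=0$ for all $j\in J$, and fix $m\in\ZZ$. Let $U_m$ be the set of alcoves $A$ such that $E$ has no $\cA_A$-cohomology in degrees above $m$. For these alcoves put $M_A=H^m_{\cA_A}(E)$. Tilting enlarges the aisle. So $U_m$ is closed under $A\mapsto A[D]$ and $A\mapsto A^{F'}$, and each of these replaces $M_A$ by $M_A/tM_A$.

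Throughout this section $\bF$ is a lifted face over $F$, and $U=U_m\cap\bF$ is non-empty. We use the terms \emph{chain} and \emph{descent}, and the conditions (M1) and (M2), from Appendix~\ref{appendix}.

We need to follow a second object. Let $Q_A$ be the quotient of $M_A$ by its largest finite length subobject. Let $\cA_A^\dagger$ be the tilt of $\cA_A$ at $\cA_A^{\fl}$, shifted by $[1]$. It contains $\cA_A^{\fl}$ as a Serre subcategory, and its aisle is generated by $\cD^{\le-1}_A$ and $\cA_A^{\fl}$. From this description, if $A\to B$ tilts $\cA_A$ at $\cT$, then $\cA_B^\dagger$ is the tilt of $\cA_A^\dagger$ at the same class $\cT$. With respect to $\cA_A^\dagger$, the object $E$ has cohomology $Q_A[1]$ in degree $m+1$, and none above.

To treat both cases together, let $P_A$ denote either $M_A\in\cA_A$ or $Q_A[1]\in\cA_A^\dagger$. Let $A\to B$ be an arrow in $U$, and let $\Sigma$ be the simple of $\cA_B$ that defines the wall. Then $P_B=P_A/tP_A$ is torsion-free. On the other hand $\Sigma\in\cT[-1]$, since its class is negative on $|A|$. Together with the hypothesis on $E$, this gives:
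\begin{equation}\label{no top}
P_B\text{ has no nonzero map to }\Sigma\text{ or to any $J$-simple.}
\end{equation}

\subsection{Residues}
Let $x\in\cX(U)$ lie over $b$. For $A\in\cR_x$ put $\cW_A^x=\{T\in\cA_A^{\fl}\mid\theta_b(T)=0\}$. This Serre subcategory is the module category of a preprojective algebra of Dynkin type. That algebra is finite dimensional and $\cD$ is Hom-finite, so the subobjects in $\cW_A^x$ of a fixed object have bounded length. Each arrow of $\cR_x$ tilts at a torsion class inside $\cW^x_A$, as one sees by letting the parameter in \ref{apartment}(2) tend to $b$.

\begin{lemma}\label{directed}
Let $x\in\cX(U)$.
\begin{enumerate}
\item An alcove $A\in\cR_x$ lies in $U$ if and only if $\Hom(E,\Sigma[-r])=0$ for all $r>m$ and all simples $\Sigma\in\cW_A^x$.
\item Any two elements of $\cR_x\cap U$ can be reached from a common element by directed paths in $\cR_x\cap U$.
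\end{enumerate}
\end{lemma}
\begin{proof}
(1) The condition $H^r_{\cA_A}(E)\in\cW_A^x$ is unchanged along arrows of $\cR_x$, so it holds for all $A\in\cR_x$ and $r>m$. If $A\notin U$, the top cohomology therefore has a simple quotient in $\cW_A^x$. The converse is clear.

(2) Suppose that $B\in\cR_x$ receives two arrows from $\cR_x\cap U$. Let $y$ be a general point of the intersection of the two facets, and let $B'$ be the source of the half-turn around $y$ that ends at $B$. We claim that $B'\in U$. By \eqref{no top}, $\Hom(E,T[-r])=0$ for all $T\in\cW_B^y$ and $r\ge m$. Since $\cA_B$ is a tilt of $\cA_{B'}$, each simple of $\cW_{B'}^y$ lies in $\cW_B^y$ or in $\cW_B^y[1]$. The claim follows from (1).

By (D1), the two given alcoves are reached by directed paths from some $B_0\in\cR_x$. Consider the classes of positive paths from $B_0$ that end in $U$. Allow the removal of a last arrow whenever the result still ends in $U$. This process terminates, and by (D2) and the claim it is locally confluent. Any two of the paths have a common extension. So by the diamond lemma they all reduce to the same path, whose endpoint is the required alcove.
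\end{proof}

Define functions on $\cX(U)$ by
\[
\varphi(b)=\theta_b(M_A),\qquad\psi(b)=-\theta_b(Q_A)\qquad\text{for }b\in\overline A.
\]
Each has the form $\ell(b)=\theta_b(P_A)$. The formulas agree on the common facet of an arrow, so by \ref{directed}(2) they are well defined. Their values at vertices have bounded denominators.

\subsection{Local Convexity}
Let $\theta$ be a linear function on classes that vanishes on the $J$-simples. For $A\in U$ and $x\in\overline A$, put
\begin{align*}
\kappa_A^x(\theta)&=\max\{\theta(P_A/T)\mid T\subset P_A,\ T\in\cW_A^x\},\\
\kappa_A(\theta)&=\max\{\theta(M_A/T)\mid T\subset M_A,\ T\in\cA_A^{\fl}\}.
\end{align*}
Each is a maximum of finitely many linear functions, and so is convex.

Let $A\to B$ and $\Sigma$ be as in \eqref{no top}. The $J$-simples and $\Sigma$ form a Dynkin diagram. Let $I$ be its component containing $\Sigma$. The inverse of a connected Cartan matrix of finite type has positive entries, so there is a vector
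\[
\nu=\sum_{\Sigma'\in I}c_{\Sigma'}\,(c_1\Sigma',-)\in V_F,\qquad c_{\Sigma'}>0,\qquad \nu(\Sigma)=1.
\]
It is normal to the wall, and points into $\overline B$. The next lemma is the key point at which we use that $Z$ is a surface.

\begin{lemma}\label{fold}
Let $A\to B$ be an arrow in $U$. Let $\kappa$ denote either of the functions above, where in the first case $x$ lies on the common facet.
\begin{enumerate}
\item If $\theta(\Sigma)\ge0$, then $\kappa_A(\theta)=\kappa_B(\theta)$.
\item If $\theta(\Sigma)=0$, then the left derivative of $s\mapsto\kappa_B(\theta+s\nu)$ at $0$ is at most zero. If it is zero, so is the right derivative.
\end{enumerate}
In particular, if $\theta(\Sigma)<0$, then moving $\theta$ along $\nu$ to the wall does not increase $\kappa_B$.
\end{lemma}
\begin{proof}
(1) Here $\theta\le0$ on the torsion class of the arrow, so the two parts of \ref{quotients} give the two inequalities.

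(2) The left and right derivatives are the minimum and maximum of $\nu(R)$, over the quotients $R$ at which $\kappa_B(\theta)$ is attained. Given such an $R$, let $T$ be its largest subobject with composition factors in $I$. Since $\theta(T)=0$, the maximum is also attained at $R/T$. This object has no subobject in $I$, and by \eqref{no top} no quotient in $I$. So \eqref{euler} gives
\[
\nu(R/T)=-\sum_{\Sigma'\in I}c_{\Sigma'}\ext^1(R/T,\Sigma')\le0.
\]
If the left derivative is zero, equality holds. Then $T$ is a summand of $R$, so $T=0$ by \eqref{no top}. Thus $\nu(R)=0$ for every such $R$.
\end{proof}

Let $x\in\overline A$ lie over $b$, let $\xi,b'\in V_F$, and let $\varepsilon>0$ be small. Then
\begin{equation}\label{formulas}
\ell(A[b+\varepsilon\xi])=\ell(x)+\varepsilon\kappa_A^x(\xi),\qquad\varphi(A[b'])=\kappa_A(\theta_{b'}).
\end{equation}
Indeed, by \ref{fold}(1) along a minimal gallery we may assume that the point lies in $\overline A$, and then the maximum occurs at $T=0$.

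\begin{prop}\label{local}
On $\cX(U)$, both $\varphi$ and $\psi$ satisfy \textup{(M1)} and \textup{(M2)}.
\end{prop}
\begin{proof}
Fix $x$ over $b$. All alcoves below lie in $\cR_x$.

(M1) By \eqref{formulas}, the descents near $x$ are the points $A[b+\varepsilon\xi]$, with $A\in U$ and $\xi$ in the convex cone $\{\kappa_A^x<0\}$. Suppose that $A\to B$ in $U$ and that the cone of $B$ is non-empty. By \ref{fold} it meets the shared half-space, where it gives the same points as the cone of $A$. Now apply \ref{directed}(2).

(M2) Suppose that $x$ has a descent. We show, for every $B\in\cR_x\cap U$, that $B[b+\varepsilon\xi]$ has a descent whenever $\kappa_B^x(\xi)=0$. If $\kappa_B^x$ takes a negative value, this follows from convexity. By the previous paragraph and \ref{directed}(2), every $B$ is reached by a directed path in $U$ from such an alcove. So we may assume that $A\to B$ in $U$, that the assertion holds for $A$, and that $\kappa_B^x\ge0$.

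The zero set $O$ of $\kappa_B^x$ is a convex union of cones of the arrangement at $x$. By \ref{fold}(2), if $O$ leaves the shared half-space then it also meets the interior of that half-space. So in all cases some maximal cone of $O$ lies in the shared half-space, and its points have descents by induction. This property passes to the closure of a cone in $O$. It remains to pass it between two maximal cones $\sigma,\sigma^+$ of $O$ with a common facet $\tau$. We identify these cones with the corresponding faces in $\cX(U)$.

Let $B_1=B[D_1]$, where $D_1$ is the region at $\tau$ nearest to $|B|$, and let $x'\in\tau$. Then $\kappa^{x'}_{B_1}\ge0$, and its zero set is the linear space $\Span O$. If this function vanishes at $\pm\xi$, then $\xi$ kills every composition factor of the largest subobject of $P_{B_1}$ in $\cW^{x'}_{B_1}$. Conversely, if $\xi$ kills these factors, then the function is linear on $\RR\xi$, and hence zero there. Thus $\Span O$ is an intersection of walls of $B_1$. So one of the two cones, say $\sigma$, is a face of $\overline{B_1}$.

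Choose $y\in\sigma$ and $y^+\in\sigma^+$. For $B_2\in\cR_y$ put $B_2^+=B_2[D]$, where $D$ is the region at $\sigma^+$ on the same side as $|B_2|$ of every wall containing $\sigma$. By \ref{apartment}(3) this map preserves arrows, so it maps $\cR_y$ onto $\cR_{y^+}$. The simples of $\cW^y_{B_2}$ are positive on $\widehat D$. They therefore survive the tilt, and are the simples of $\cW^{y^+}_{B_2^+}$. By \ref{directed}(1), $B_2\in U$ if and only if $B_2^+\in U$.

In that case, the affine functions defining $\ell$ on these two alcoves differ by the class of $tP_{B_2}$. Both are equal to $\ell(x)$ on the affine span of $\sigma$, so $tP_{B_2}\in\cW^y_{B_2}$. A torsion object has no simple quotient in this category, so $tP_{B_2}=0$. The two affine functions thus coincide, and the tangent cones at $y$ and $y^+$ are equal. Hence $y$ has a descent if and only if $y^+$ does.
\end{proof}

\begin{cor}\label{U connected}
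The graph $U$ is connected. If the objects $M_A$, for $A\in U$, have finite length, then $\varphi\ge0$ and its zero set is $\cX(U_{m-1}\cap\bF)$.
\end{cor}
\begin{proof}
We start with the second statement. Clearly $\varphi\ge0$, and $\varphi$ vanishes on $\cX(U_{m-1}\cap\bF)$. Suppose that $\varphi(x)=0$ with $x\in\overline A$. Then $M_A\in\cW_A^x$, and it has no $J$-simple quotient. So $M_A$ is torsion for the tilt to the region $D$ opposite to $|A|$ at $x$. Hence $A[D]\in U_{m-1}$.

Two elements of $U$ are joined within $U_{m'}\cap\bF$ for some $m'\ge m$. Choose $m'$ least, and suppose that $m'>m$. Then $H^{m'}(E)$ has finite length throughout $\bF$, since this property is unchanged along arrows. Both alcoves lie in the zero set of the function $\varphi$ for $m'$. By \ref{local} and \ref{morse}(3) they are joined within this zero set. By \ref{directed}(2) they are then joined within $U_{m'-1}\cap\bF$, a contradiction.
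\end{proof}

\subsection{Directions at Infinity}
The set
\[
G(\bF)=\{A\in U\mid\kappa_A(\xi)<0\text{ for some }\xi\in V_F\}
\]
records the directions at infinity in which $\varphi$ decreases. By \ref{fold} it is closed under predecessors in $U$. The function $\psi$ was introduced in order to prove the following.

\begin{prop}\label{infinity}
If $\varphi$ is bounded below on $\cX(U)$, then $G(\bF)$ is empty. Otherwise $G(\bF)$ is non-empty and connected.
\end{prop}
\begin{proof}
Put $\mu(A)=\inf_{b\in V_F}\varphi(A[b])$. By \eqref{formulas}, $\mu(A)=-\infty$ for $A\in G(\bF)$, which proves the first statement.

If $A\notin G(\bF)$, then some convex combination of the classes of the quotients $M_A/T$ is constant on $V_F$. This constant is at most $\mu(A)$. At $b\in\overline A$, each of these quotients has value at least $\theta_b(Q_A)$. Hence
\begin{equation}\label{criterion}
A\notin G(\bF)\quad\Longrightarrow\quad\mu(A)\ge-\psi(b)\ \text{ for all }b\in\overline A.
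\end{equation}

Assume that $\varphi$ is unbounded below. For $c\in\RR$, consider the non-empty set $Y_c=\{A\in U\mid\mu(A)<-c\}$. By \ref{fold} it is closed under predecessors in $U$. Each of its elements is joined within $Y_c$, by a minimal gallery, to an alcove that meets $\{\varphi<-c\}$. The alcoves of $U$ that meet this set form a connected graph, by \ref{local}, \ref{U connected}, \ref{morse}(1) and \ref{directed}(2). So $Y_c$ is connected.

Next let $A\to B$ in $U$. The object $Q_B$ has no subobject or quotient in $I$, so $\nu(Q_B)\le0$ by \eqref{euler}. Also $\nu\le0$ on every simple of $\cA_B$ other than $\Sigma$. Thus projection along $\nu$ maps $\overline B$ into the common facet, and does not increase $\psi$.

A descent for $\psi$ of a point $x$ can therefore be pushed back along any directed path in $\cR_x\cap U$. By \ref{directed}(2), this shows that $\psi$ satisfies (M1) on $\cX(Y_c)$. It also shows that a point of $\cX(Y_c)$ with a descent in $\cX(U)$ has one in $\cX(Y_c)$. So by \ref{local}, $\psi$ satisfies (M2) on $\cX(Y_c)$.

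Let $Y'_c$ be the set of alcoves in $Y_c$ that meet $\{\psi<c\}$. It is connected by \ref{morse}(1) and \ref{directed}(2), and it lies in $G(\bF)$ by \eqref{criterion}. Any two elements of $G(\bF)$ lie in $Y'_c$ for large $c$. So $G(\bF)$ is connected.

Finally, take $c$ greater than some value of $\psi$ on $\cX(U)$. If $Y'_c$ were empty, then $\psi$ would attain a minimum on $\cX(Y_c)$, of value at least $c$. That point would have no descent in $\cX(U)$, contradicting \ref{morse}(2).
\end{proof}

It remains to compare different faces.

\begin{lemma}\label{change}
Let $\bF\le\bF'$ be any lifted faces, over $F\le F'$, and let $A'\in U_m\cap\bF'$.
\begin{enumerate}
\item There is $A\in U_m\cap\bF$ with $A^{F'}=A'$ and $M_A=M_{A'}$.
\item Suppose that $V_F\cap\Span F'$ annihilates $c_1M_{A'}$, and that the function $\varphi$ of $\bF'$ is bounded below. Then so is the function $\varphi$ of $\bF$, and the two minima are equal.
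\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $\xi\in V_F\cap\Span F'$ pointing from $F$ into $F'$, and $b'\in\overline{A'}$. For general $s>0$, the only walls for $F$ through $b'+s\xi$ are walls for $F'$. So there is a unique alcove $A_s$ over $F$ with $A_s^{F'}=A'$ and $b'+s\xi\in\overline{A_s}$.

Fix one value $s_0$. For $s>s_0$ we have $A_s=A_{s_0}[|A_s|]$, by \ref{apartment}(1). Each object of $\cT_\xi\subset\cA_{A_{s_0}}$ is torsion for this tilt once $s$ is large. Hence each object of $\cD^{\le0}_{A'}$ lies in $\cD^{\le0}_{A_s}$ for large $s$. Apply this to $M_{A'}$ and to the truncation of $E$ below degree $m$. Since also $\cD^{\ge0}_{A'}\subset\cD^{\ge0}_{A_s}$, we may take $A=A_s$ for any large general $s$.

(2) The hypothesis does not depend on $A'$, since arrows change $c_1M_{A'}$ by elements of $\ZZ\sR_{F'}$. So choose $A'$ and $b'$ to attain the minimum $c$, and let $x=b'+s\xi\in\overline{A_s}$ with $s$ large. Then $\varphi(x)=c$.

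Let $B\in\cR_x\cap U_m$ and $b\in\overline B$. The walls through $x$ are walls for $F'$, so $B'=B^{F'}$ lies in $U_m\cap\bF'$. The component $b''$ of $b$ in $V_{F'}$ lies in $\overline{B'}$, and $b-b''\in V_F\cap\Span F'$. Thus
\[
\theta_b(M_B)\ge\theta_b(M_{B'})=\theta_{b''}(M_{B'})\ge c.
\]
So $x$ has no descent, and the result follows from \ref{local}, \ref{U connected} and \ref{morse}(2).
\end{proof}

\section{Proof of Faithfulness}\label{faithful}

\subsection{The Main Result}
We now let the face vary. To keep away from the boundary of the Tits cone, we use the set $\cK=W\cK_0$, where
\[
\cK_0=\Big\{\omega=\rho-(\lambda,-)\ \Big|\ \lambda\in\sum_{a\in\Delta}\RR_{\ge0}\alpha_a,\ \ \omega(\alpha_a)\ge0\text{ for all }a\in\Delta\Big\}.
\]
Each $\omega\in\cK_0$ is at least $1$ on every component of $H$. So $\cK_0$ is a rational polyhedron containing no line.

\begin{lemma}\label{K}
The set $\cK$ lies in $\cC$ and meets every face. Near a point of a face $F\subset\cC_J$, the set $\cK\cap\Theta_J$ is invariant under small translations by $V_F$.
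\end{lemma}
\begin{proof}
Let $\omega=\rho-(\lambda,-)\in\cK_0$ vanish on exactly the simple roots in $K$, and let $\lambda_K$ be the part of $\lambda$ supported on $K$. Then $(\lambda_K,\alpha_a)\ge1$ for all $a\in K$. So $\lambda_K$ has positive coefficients, and $K$ is spherical \cite[\S4.3]{K}. Near $\omega$, the cone $\rho-\sum\RR_{\ge0}(\alpha_a,-)$ is therefore invariant under small translations by $(\RR\sR_K,-)$, and hence under the reflections in $\sR_K$. It thus agrees with $\cK$ near $\omega$. Finally, if $\rho_K$ is half the sum of the positive roots in $\sR_K$, then $\rho-(\rho_K,-)\in\cK_0\cap F_K$.
\end{proof}

Let $\cZ$ be the set of pairs $(\omega,\bF)$, where $\bF$ is a lifted face over $F$ and $\omega\in\cK\cap F$. It is a complex glued from one polyhedron $\cK\cap\overline F$ for each lifted face. It is connected, because the universal cover of $\cM_J$ is connected.

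Fix $E$ and $m$ as in \S\ref{tracking}. By \ref{change}(1), the lifted faces that meet $U_m$ form a subcomplex $\cZ_m$, and the function
\[
h(\omega,\bF)=\omega(M_A),\qquad A\in U_m\cap\bF,
\]
is affine on each polyhedron of $\cZ_m$. It is non-negative, and vanishes exactly when $M_A$ has finite length. Its values at vertices have bounded denominators.

\begin{prop}\label{global}
On $\cZ_m$, the function $h$ satisfies \textup{(M1)} and \textup{(M2)}.
\end{prop}
\begin{proof}
Let $x=(\omega,\bF)$. If $x$ has a descent in the polyhedron of $\bF$, then that descent lies in the polyhedron of every $\bF'\ge\bF$, and both conditions are clear. So assume that it has none there.

By \ref{K}, the points of $\cK\cap\Theta_J$ near $\omega$ are the sums $\omega'=\omega+\eta+\xi$, with $\omega+\eta\in\cK\cap F$ and $\xi\in V_F$ small. Let $F'$ be the face containing $\omega'$. Each $A\in U_m\cap\bF$ gives a point $A\langle\omega'\rangle\in\cZ_m$, in the lifted face of $A^{F'}$. By \ref{change}(1), every point of $\cZ_m$ near $x$ has this form. Since $\cT_{\omega'}=\cT_\xi$,
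\[
h(A\langle\omega'\rangle)=h(x)+\eta(M_A)+\kappa_A(\xi),
\]
and $\eta(M_A)\ge0$ by assumption. So every descent is joined, below the level $h(x)$, to a point $A\langle\omega+\xi\rangle$ with $\kappa_A(\xi)<0$. In particular $x$ has a descent if and only if $G(\bF)\ne\emptyset$.

(M1) For fixed $A$, the vectors $\xi$ with $\kappa_A(\xi)<0$ form a convex set. If $A\to B$ in $G(\bF)$, then \ref{fold} gives $\xi$ with $\xi(\Sigma)\ge0$ and $\kappa_A(\xi)=\kappa_B(\xi)<0$. For this $\xi$ we have $A\langle\omega+\xi\rangle=B\langle\omega+\xi\rangle$. So (M1) follows from the connectedness in \ref{infinity}.

(M2) Let $y=(\omega',\bF')$ be a point near $x$ with no descent. Then $G(\bF')=\emptyset$, so by \ref{infinity} the function $\varphi$ of $\bF'$ is bounded below. By \ref{K} we can move $y$ both ways along $V_F\cap\Span F'$, so this space annihilates $c_1M_{A'}$ for $A'\in U_m\cap\bF'$. By \ref{change}(2) and \ref{infinity}, $G(\bF)=\emptyset$. Hence $x$ has no descent.
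\end{proof}

\begin{thm}\label{surface main}
Let $g\in\sB$ preserve the set $\{\alpha_j\}_{j\in J}$. Let $A$ be an alcove over the image under $g$ of the ample region, with heart $g\cP_J$. If $g^{-1}\cO_H$ is a line bundle on $H$, then $A=A_0$. In particular, the component of $\cN_J$ containing $\cP_J$ is the universal cover of $\cM_J$.
\end{thm}
\begin{proof}
Take $E=\cO_H$. This is allowed because $H$ misses $C_J$. Put $\omega_0=\rho-(\rho_J,-)\in F_J$. The alcoves $A_0$ and $A$ lie over chambers, so each is a lifted face by itself. Consider the points $x_0=(\omega_0,A_0)$ and $x_1=(g\omega_0,A)$. Both hearts contain $E$, so both points lie in $\cZ_0$. Let $m\ge0$ be least such that they are joined by a chain in $\cZ_m$.

Suppose that $m>0$. Then $h$ vanishes at both points. By \ref{global} and \ref{morse}(3), they are joined by a chain on which $h=0$. After inserting midpoints, consecutive terms lie in comparable lifted faces. On each of these the degree $m$ cohomology of $E$ has finite length, so \ref{change}(2) applies. Hence the minimum of $\varphi$ is the same for all of them, and it is zero since this holds at $x_0$. By \ref{U connected}, the chain lies in $\cZ_{m-1}$. This is a contradiction, so $m=0$.

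On the polyhedron of $A_0$ we have
\[
h(\rho-(\lambda,-))=\rho(H)+\lambda\cdot H.
\]
This is least exactly when $\lambda$ is supported on $J$, which forces $\lambda=\rho_J$. So $x_0$ is the unique minimum on this polyhedron. It lies in the polyhedron of no other lifted face. By \ref{morse}(2) and (3), it is the unique minimum on its component of $\cZ_0$. But $h(x_1)=\omega_0(g^{-1}\cO_H)=\omega_0(H)=h(x_0)$. Hence $x_1=x_0$ and $A=A_0$. The last statement is the case $g=1$.
\end{proof}

\subsection{Geometric Corollaries}

\begin{thm}\label{main}
Under \ref{setup}, a word $\Phi$ is standard if and only if its path in $\cM_J$ is trivial.
\end{thm}
\begin{proof}
Lift the path to the universal cover, starting in $A_0$, and let $A$ be the alcove in which it ends. The path is trivial exactly when $A=A_0$. By \ref{lift}, the heart of $A$ is $\widetilde\Phi^{-1}\cP_{J'}$.

Suppose that $\Phi$ is standard. Then $j'=j$ and $J'=J$. By \ref{lift}(1), away from $C_J$ the object $\widetilde\Phi\cO_H$ is a line bundle on $H$. So it is the direct sum of a line bundle on $H$ and an object supported on $C_J$. The second summand is zero, since $\End(\widetilde\Phi\cO_H)\cong H^0(\cO_H)$. Thus $A=A_0$, by \ref{surface main} applied to $g=\widetilde\Phi^{-1}$.

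Conversely, suppose that $A=A_0$. Then $\widetilde\Phi\cP_J=\cP_{J'}$. For $p\in C_\Delta$ we have $\cO_p\in\cP_J$, and $j'_*$ takes $\cP_{J'}$ to sheaves. Since $\widetilde\Phi$ fixes the class of a point, $\Phi\cO_{j(p)}\cong j'_*\widetilde\Phi\cO_p$ is a sheaf with finite support and $\chi=1$. Skyscrapers away from $\Gamma$ are also taken to skyscrapers. The same holds for $\Phi^{-1}$, so $\Phi$ is standard.
\end{proof}

\begin{cor}\label{flops only}
Under \ref{setup}, a word in flop functors and their inverses is induced by an isomorphism of models if and only if its path is trivial in $\cM_J^0$.
\end{cor}
\begin{proof}
Such a word takes $\cO$ to $\cO$. So by \ref{main}, it suffices to show that if the path is trivial in $\cM^0_J$, then it is trivial in $\cM_J$. Scaling real parts by $\varepsilon\in(0,1]$ deforms the path within $\cM_J$, and preserves $\cM^0_J$. A homotopy in $\cM^0_J$ has compact image, and only finitely many roots vanish somewhere on its imaginary part. So for small $\varepsilon$ the scaled homotopy lies in $\cM_J$.
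\end{proof}

\begin{cor}\label{deligne cor}
Under \ref{setup}, suppose that on every iterated flop $(X',\Gamma',S')$, each component of $\Gamma'$ with negative self-intersection on $S'$ can be flopped individually. Then the flop functors define a faithful representation of the Deligne groupoid of $\cC_J$. In particular $\pi_1(\cM^0_J)\to\Auteq\Db(\coh X)$ is injective.
\end{cor}
\begin{proof}
The image of $C_a$ is negative on $S'$ exactly when $J'\cup\{a\}$ is spherical. So every wall crossing in $\cC_J$ is realised by a flop. Two positive minimal galleries with the same ends are homotopic in $\cM^0_J$, since both can be given a constant real part in the initial chamber. By \ref{flops only} they reach the same model. This attaches a model to each chamber, with adjacent models related by a flop. The two directions of \ref{flops only} now say that the representation is well defined and faithful.
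\end{proof}

\begin{example}\label{elliptic}
Let $Y\to B$ be a Weierstrass fibration over a smooth quasi-projective surface. Suppose that $Y$ has a single singular point, lying over $0\in B$, and that the preimage of some smooth curve through $0$ is Du Val. Let $X\to Y$ be a non-trivial small projective modification, such that the components of the fibre $\Gamma=X_0$ are numerically independent. Arguing as in \ref{flop setup} shows that \ref{setup} holds, and $\Delta$ is an extended Dynkin diagram.

On any model, take a line bundle of degree zero on one component of the fibre and of positive degree on the others. It is nef and big over $B$, and all other fibres are irreducible. So by the base point free theorem it contracts just that component, and \ref{deligne cor} applies. Here $\cC_J$ is a half-space with infinitely many chambers. The space $\cM^0_J$ is the product of the upper half-plane with the complement of an infinite affine arrangement, and its fundamental group acts faithfully by flop functors alone.
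\end{example}

\begin{example}\label{K3}
Let $X$ be Gorenstein terminal and projective over a smooth curve, with fibres that are K3 surfaces with at worst Du Val singularities. A finite chain of flops over the curve involves only finitely many $(-2)$-curves, on the minimal resolutions of finitely many fibres. Take $S$ to be the union of these fibres. Then \ref{main} determines the relations between all flop functors over the curve and all line bundle twists.
\end{example}

Finally, the floppability hypothesis in \ref{deligne cor} cannot be avoided by restricting to the chambers that flops do reach.

\begin{prop}\label{counter}
On a crepant resolution of $uv=x^2y^2$, the Deligne groupoid of the movable cone does not act faithfully.
\end{prop}
\begin{proof}
The six toric crepant resolutions are indexed by the orderings of the letters $x,x,y,y$. The fibre $\Gamma$ over the origin is a chain of three curves, one for each pair of neighbouring letters. A curve flops exactly when its two letters differ, and the flop exchanges them. The divisor $S=\{x=y\}$ is the minimal resolution of an $A_3$ singularity. So $\cM^0$ is the space of distinct points $x_1,y_1,x_2,y_2\in\CC$ modulo translation. The six chambers fill the movable cone, given by $\operatorname{Im}x_1<\operatorname{Im}x_2$ and $\operatorname{Im}y_1<\operatorname{Im}y_2$.

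Starting from the resolution $xyxy$, the pure braids
\[
\sigma_2^2\qquad\text{and}\qquad\sigma_1\sigma_3^{-1}\sigma_2^2\sigma_3\sigma_1^{-1}
\]
are paths of words in flop functors. They are twists about disjoint arcs, so they commute. By \ref{flops only} the two functors commute.

On the other hand, these loops are meridians of $\{y_1=x_2\}$ and $\{x_1=y_2\}$. The corresponding real hyperplanes do not meet in the open movable cone. So the complement of these two hyperplanes, in the tube over that cone, has free fundamental group of rank two. The loops map to conjugates of the two free generators, which do not commute.
\end{proof}

\appendix
\section{A Morse Lemma}\label{appendix}

This appendix is independent of the rest of the paper. It gives a variant of piecewise linear Morse theory \cite{BB} in which the function may be constant on edges.

Let $\cX$ be glued along faces from convex polyhedra that contain no lines. Each point has a \emph{carrier}, the unique face containing it in its relative interior. This is a face of every polyhedron containing the point. Let $\ell\colon\cX\to\RR$ be affine and bounded below on each polyhedron, and suppose that its values at vertices lie in $\frac1n\ZZ$.

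A \emph{chain} is a finite sequence of points in which consecutive terms lie in a common polyhedron. A \emph{descent} of $x$ is a point $u$, in a common polyhedron with $x$, such that $\ell(u)<\ell(x)$. Consider the following conditions on all $x\in\cX$.
\begin{enumerate}
\item[(M1)] Any two descents of $x$ are joined by a chain in $\{\ell<\ell(x)\}$.
\item[(M2)] If $x$ has a descent, and $\ell$ is constant on a segment $[x,v]$ in some polyhedron, then the interior points of the segment have descents.
\end{enumerate}
The interior points in (M2) all have the same carrier, so it is enough to check those near $x$.

\begin{lemma}\label{morse}
Suppose that \textup{(M1)} and \textup{(M2)} hold. Then on each connected component of $\cX$:
\begin{enumerate}
\item any two points of $\{\ell<c\}$ are joined by a chain in this set;
\item a point with no descent is a minimum of $\ell$;
\item any two minima are joined by a chain of minima.
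\end{enumerate}
\end{lemma}
\begin{proof}
Let $u,v$ lie in the same component, with $\ell(u)<c$ and $\ell(v)\le c$. We claim that they are joined by a chain whose intermediate terms lie in $\{\ell<c\}$.

In any chain, an intermediate term can be replaced by a vertex of its carrier without increasing $\ell$. We do this after each step below. Suppose that the greatest intermediate value $c'$ is at least $c$. Let $x$ be the first intermediate term attaining it, with neighbours $u'$ and $v'$. Then $u'$ is a descent of $x$.

If $\ell(v')<c'$, put $w=v'$. Otherwise $\ell(v')=c'$, and by (M2) the midpoint of $[x,v']$ has a descent $w$. This lies in a common polyhedron with both $x$ and $v'$. In either case (M1) allows us to replace $x$ by a chain from $u'$ to $w$ in $\{\ell<c'\}$. This lowers the number of terms of value $c'$. Since vertex values are discrete, the process terminates, proving the claim.

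The claim gives (1). Taking $c=\ell(v)$ gives (2). Taking $c=\min\ell+\frac1n$, with vertices as intermediate terms, gives (3).
\end{proof}

\end{document}
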